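\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RTB}{\mathrm{RTB}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vkl}{v^{(k,l)}_{\theta}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}

\title[The repetition thresholds of balanced sequences]{The repetition thresholds of balanced sequences\\ and the combinatorics of pairs of numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2019, Rampersad, Shallit and Vandomme asked for the least critical exponent of a balanced sequence over $d$ letters. In 2022, Dvo\v{r}\'akov\'a, Opo\v{c}ensk\'a, Pelantov\'a and Shur conjectured that it equals $(d-1)/(d-2)$ for every $d\geq 11$, and the odd values $d\geq 13$ were left open. We prove their conjecture, so that this threshold is now known for every alphabet.\\
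We also prove the conjecture of Dvo\v{r}\'akov\'a and Pelantov\'a that a colouring of the Fibonacci sequence has the least asymptotic critical exponent for infinitely many even $d$. This comes with the lower bound $1+\phi^2/2^{d-2}$ for all $d$, where $\phi$ is the golden ratio, and the constant $\phi^2$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $v=(v_t)_{t\geq 0}$ be an infinite sequence over a finite alphabet. It is \textbf{balanced} if, in any two factors of the same length, the numbers of occurrences of each letter differ by at most $1$. A \textbf{repetition} in $v$ is a triple of integers $t\geq 0$ and $n,r\geq 1$ such that
$$v_{t+i}=v_{t+n+i}\qquad\text{for}\quad 0\leq i<r\,.$$
Its \textit{period} is $n$, its \textit{overlap} is the word $v_t\cdots v_{t+r-1}$, and its \textit{exponent} is $1+r/n$. Let $e_n$ be the supremum of the exponents of the repetitions with period $n$, with $e_n=1$ if there is none. The \textbf{critical exponent} and the \textbf{asymptotic critical exponent} of $v$ are
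$$E(v)=\sup_{n\geq 1}e_n\qquad\text{and}\qquad E^*(v)=\limsup_{n\to\infty}e_n\,.$$

\begin{ex}
A factor $0123401$ gives a repetition with period $5$, overlap $01$ and exponent $7/5$.
\end{ex}

Dejean's conjecture \cite{De}, whose last cases were proved in \cite{CR,Ra}, says that the least critical exponent over $d\geq 5$ letters is $d/(d-1)$. Rampersad, Shallit and Vandomme \cite{RSV} raised the same problem for balanced sequences. Denote by $\RTB(d)$ and $\RTB^*(d)$ the infima of $E(v)$ and $E^*(v)$ over the balanced sequences on $d$ letters, and set $\phi=(1+\sqrt5)/2$. For small alphabets, one has
$$\RTB(2)=2+\phi,\quad \RTB(3)=2+\tfrac{\sqrt2}{2},\quad \RTB(4)=1+\tfrac{\phi}{2},\quad \RTB(d)=\tfrac{d-2}{d-3}\ \text{ for }5\leq d\leq 10,$$
see \cite{CdL,RSV,BS,Ba,DDP}. The last formula was conjectured in \cite{RSV} for all $d\geq5$. Dvo\v{r}\'akov\'a, Opo\v{c}ensk\'a, Pelantov\'a and Shur \cite{DOPS} refuted it.

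\begin{theo}[Dvo\v{r}\'akov\'a--Opo\v{c}ensk\'a--Pelantov\'a--Shur]\label{theo:dops}
For $d\geq 11$, we have $\RTB(d)\geq \frac{d-1}{d-2}$. Equality holds for every even $d\geq 12$.
\end{theo}

They conjectured that equality holds for all $d\geq 11$. An example was found for $d=11$, and the odd values $d\geq 13$ remained open, see \cite{DOPS,DOP}.

The asymptotic threshold $\RTB^*(d)$ was computed for $d\leq 10$ in \cite{DOP}. For larger alphabets, Dvo\v{r}\'akov\'a and Pelantov\'a \cite{DP} obtained an upper bound by colouring the Fibonacci sequence.

\begin{theo}[Dvo\v{r}\'akov\'a--Pelantov\'a]\label{theo:dp}
Let $d\geq2$ be even, and let $j$ be the integer such that $\phi^j\leq 2^{d/2-1}<\phi^{j+1}$. Then,
\begin{equation}\label{eq:dp}
\RTB^*(d)\leq 1+\frac{1}{2^{d/2-1}\,\phi^{j-2}}\,.
\end{equation}
\end{theo}

Equality holds for $d\in\{2,4,8\}$, and they conjectured that it holds for infinitely many even $d$. We prove both conjectures.

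\begin{theo}[The balanced Dejean theorem]\label{theo:main}
For every odd $d\geq 11$, there is a balanced sequence over $d$ letters with critical exponent $\frac{d-1}{d-2}$. Hence,
$$\RTB(d)=\frac{d-1}{d-2}\qquad\text{for all}\quad d\geq 11\,.$$
\end{theo}

\begin{theo}[The asymptotic theorem]\label{theo:asym}
Let $d\geq 2$.
\begin{enumerate}
\item We have $\RTB^*(d)\geq 1+\phi^2/2^{d-2}$.
\item If $d$ is even and $\phi^j\leq 2^{d/2-1}\leq 2\sqrt5\,\phi^{j-3}$ for some integer $j$, then equality holds in \eqref{eq:dp}.
\end{enumerate}
The integers $d=2,16,34,52,66,\ldots$ covered by $(2)$ have density $\log_\phi(2\sqrt5)-3=0.1127\ldots$ among the even integers. Moreover,
$$\liminf_{d\to\infty}\ 2^{d-2}\left(\RTB^*(d)-1\right)=\phi^2\,.$$
\end{theo}

For instance, $\RTB^*(16)=1+1/(128\,\phi^8)$.

Our approach shares its use of numeration systems with Konan's treatment of the $(k,l)$-Euler theorem \cite{Ko}, which extends that of Savage and Yee \cite{SY}. There, an integer is replaced by a pair of integers lying in a strip, and passing to the next integer increases exactly one coordinate. The position in the strip is measured by a numeration system, through its increasing place values and its decreasing errors. Two such systems, of types $(k,l)$ and $(l,k)$, are used together, and their limiting ratios differ by the rational factor $l/k$.

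A balanced sequence is obtained by reading the two coordinates of such a pair modulo some integers. Its long repetitions are again governed by two numeration systems whose ratios differ by a rational factor. The first system bounds the overlap from above, and the second one bounds the period from below. In the construction of \cite{DOPS} for even $d$, the factor is $1$ and the two systems coincide. In our construction for odd $d$, the factor grows like $d^2$, and we need both systems to have small digits. We achieve this by allowing arbitrary words of digits at most $4$, whereas the recursions of \cite{Ko} are periodic.

The underlying tools are classical. The pairs describe Sturmian sequences, and the numeration systems are those of Ostrowski, already applied to this problem in \cite{RSV,BS,Ba}. The reduction of repetitions to congruences comes from \cite{DDP,DOP}. The existence of suitable words of digits is a localized form of Hall's theorem on products of continued fractions \cite{Ha}, which we derive from Newhouse's gap lemma \cite{Ne}. No step relies on a computer.

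Section \ref{sec:prem} collects the properties of numeration systems and colourings that we need. Section \ref{sec:constr} describes the sequences for Theorem \ref{theo:main}, and Section \ref{sec:words} shows that their parameters exist. We prove Theorem \ref{theo:main} in Section \ref{sec:exp} and Theorem \ref{theo:asym} in Section \ref{sec:asym}. The appendices contain the proofs of the lemmas and of two technical propositions.

\section{Preliminary}\label{sec:prem}

\subsection{Properties of numeration systems}

Let $\xi=[c_0;c_1,c_2,\ldots]$ be an irrational number, with convergents $p_s/q_s$ and fractional part $\{\xi\}$. We call $c_1,c_2,\ldots$ the \textit{digits} of $\xi$, and we say that $\xi$ is \textit{noble} if all but finitely many of them equal $1$. The place values $q_s$ and the errors $\delta_s=|q_s\xi-p_s|$ satisfy
$$q_{s+1}=c_{s+1}q_s+q_{s-1}\,,\qquad \delta_{s-1}=c_{s+1}\delta_s+\delta_{s+1}\,,$$
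with $(q_{-1},q_0)=(0,1)$ and $(\delta_{-1},\delta_0)=(1,\{\xi\})$. For $s\geq0$, we have
\begin{equation}\label{eq:det}
q_s\delta_{s-1}+q_{s-1}\delta_s=1\,,
\end{equation}
and we set
$$S_s(\xi)=\frac{1}{q_s\delta_s}=\frac{\delta_{s-1}}{\delta_s}+\frac{q_{s-1}}{q_s}=[c_{s+1};c_{s+2},\ldots]+\frac{q_{s-1}}{q_s}\,.$$
Thus, $1<S_s(\xi)<c_{s+1}+2$. If all digits are at most $2$, then $[c_{s+1};c_{s+2},\ldots]<[2;1,3]=11/4$. Therefore,
\begin{equation}\label{eq:S}
S_s(\xi)<6\ \text{ if all digits are at most }4,\qquad S_s(\xi)<\tfrac{15}{4}\ \text{ if all digits are at most }2.
\end{equation}

For $m\geq 1$, let $G(m)$ be the length of the longest arc into which the points $0,\xi,\ldots,(m-1)\xi$ cut $\R/\Z$. The function $G$ is non-increasing and tends to $0$. For $\eps>0$, set
$$R(\eps)=\min\{m\geq1: G(m)\leq \eps\}\,.$$
The next facts are the best approximation property, Hurwitz's theorem (see \cite[Chapters X and XI]{HW} for both), and the three distance theorem (see \cite{AB}).

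\begin{prop}\label{prop:classical}
The following holds for $s\geq 0$.
\begin{enumerate}
\item If $q_s\leq i<q_{s+1}$ and $j\in\Z$, then $|i\xi-j|\geq\delta_s$, so that $i\,|i\xi-j|\geq 1/S_s(\xi)$.
\item If $\xi$ is noble, then $S_s(\xi)$ tends to $\sqrt5$. Otherwise, $\limsup_s S_s(\xi)\geq\sqrt8$.
\item For $1\leq h\leq c_{s+1}$ and $q_{s-1}+hq_s\leq m<q_{s-1}+(h+1)q_s$, we have $G(m)=\delta_{s-1}-(h-1)\delta_s$.
\end{enumerate}
\end{prop}

The ranges in $(3)$ partition the positive integers, and those with $s=0$ cover $1\leq m\leq c_1$. We use the following consequences. Sharp bounds of the type $(1)$ can be found in \cite{BaS}.

\begin{lem}\label{lem:gaps}
Set $C_2=9/4$ and $C_4=8/3$.
\begin{enumerate}
\item Let $B\in\{2,4\}$. If $c_s\leq B$ for all $s\geq 2$, then $mG(m)<C_B$ for all $m>c_1$.
\item We always have $\eps R(\eps)\geq 1$. If $c_{s+1}\geq 2$ and $\delta_{s-1}/\phi\leq\eps<\delta_{s-1}$, then $\eps R(\eps)\geq 2/\phi$.
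\item If $\xi$ is noble and $\phi^j\leq H<\phi^{j+1}$, then $R(H\delta_s)=q_{s-j+2}$ for all large $s$.
\end{enumerate}
\end{lem}

\subsection{Tools and notations}

\subsubsection{Positions as pairs}
Fix an irrational number $\sigma\in(0,1)$, and set $\rho=1-\sigma$. From now on, $G$, $R$, $p_s$, $q_s$ and $\delta_s$ refer to $\xi=\sigma$ unless otherwise stated. As in \cite[Section 2]{Ko}, split each integer $t\geq0$ into the pair
$$(\alpha(t),\beta(t))=(\lceil \rho t\rceil,\lfloor\sigma t\rfloor)\,,\qquad \alpha(t)+\beta(t)=t\,.$$
From $t$ to $t+1$, exactly one coordinate increases. Set $u_t=\ta$ if it is the first one, and $u_t=\tb$ otherwise. The \textit{Sturmian sequences of slope} $\sigma$ are the sequences with the same factors as $u=(u_t)_{t\geq0}$.

The \textit{vector} of a repetition $(t,n,r)$ in a sequence over $\{\ta,\tb\}$ is the pair $(P,Q)$ counting the letters $\ta$ and $\tb$ at the positions $t,\ldots,t+n-1$. These counts do not change if $t$ is replaced by $t+i$ with $0\leq i\leq r$. To a pair $(P,Q)$, we attach
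\begin{equation}\label{eq:eps}
n=P+Q\qquad\text{and}\qquad \eps=P\sigma-Q\rho=n\sigma-Q=P-n\rho\,.
\end{equation}

\begin{lem}\label{lem:rep}
Let $P,Q\geq0$ and $r\geq1$ be integers with $P+Q\geq1$.
\begin{enumerate}
\item The sequence $u$ has a repetition with vector $(P,Q)$ and an overlap of length $r$ if and only if $|\eps|<G(r+1)$, that is, $r\leq R(|\eps|)-2$.
\item If the overlap of such a repetition contains $\tb$, then $|\eps|<\sigma$. If it contains $\ta^i$, then $|\eps|<1-i\sigma$.
\end{enumerate}
\end{lem}

\subsubsection{Colourings}
A \textit{constant gap sequence} is a sequence in which each letter occupies exactly one residue class. The modulus of that class is the \textit{gap} of the letter, and the least common multiple of the gaps is the \textit{period} of the sequence. Let $y,y'$ be constant gap sequences over disjoint alphabets. The \textit{colouring} of a Sturmian sequence by $(y,y')$ is obtained by replacing its successive letters $\ta$ by $y_0,y_1,\ldots$ and its successive letters $\tb$ by $y'_0,y'_1,\ldots$

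\begin{theo}[Hubert \cite{Hu}]\label{theo:hubert}
Every colouring of a Sturmian sequence is balanced. Conversely, every recurrent balanced sequence which is not eventually periodic is such a colouring.
\end{theo}

\begin{rem}\label{rem:cong}
A repetition in a colouring is also a repetition in the underlying Sturmian sequence. If $(P,Q)$ is its vector, then the gap of each letter of $y$ in the overlap divides $P$, and the gap of each letter of $y'$ in the overlap divides $Q$. Conversely, if the periods of $y$ and $y'$ respectively divide $P$ and $Q$, then a repetition with vector $(P,Q)$ in the Sturmian sequence is a repetition in the colouring.
\end{rem}

The residue classes of a constant gap sequence form a minimal covering of $\Z$, to which the following applies.

\begin{theo}[Simpson \cite{Si}]\label{theo:simpson}
Suppose that $e$ residue classes cover $\Z$, and that no proper subfamily does. If the least common multiple of their moduli is $\prod_p p^{\nu_p}$, then $e\geq 1+\sum_p\nu_p(p-1)$.
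\end{theo}

\section{Constructions}\label{sec:constr}

Let $k\geq2$ be even, let $l\geq 2$, and set
$$d=k+l+1\,,\qquad H=\frac{k(k+2)}{2}\,.$$
Define two constant gap sequences by
$$y_i=\begin{cases} i \bmod k&\text{for $i$ even,}\\ i\bmod (k+2)&\text{for $i$ odd,}\end{cases}\qquad\qquad y'_i=(i\bmod l)'\,.$$
The sequence $y$ has $k/2$ letters with gap $k$ and $k/2+1$ letters with gap $k+2$. The two kinds alternate, so that any two consecutive letters of $y$ only recur together at multiples of $H$.

\begin{deff}
Let $\theta>2$ be an irrational number such that
\begin{equation}\label{eq:window}
\frac{k+3}{l}<\theta<\frac{k}{l-1}\,.
\end{equation}
Denote by $\vkl$ the colouring by $(y,y')$ of the sequence $u$ of slope $\sigma=1/(1+\theta)$, and set
$$\gamma=\frac{H}{l\theta}\,.$$
\end{deff}

By Theorem \ref{theo:hubert}, $\vkl$ is a balanced sequence over $d$ letters. Note that $\theta=\rho/\sigma$. The first digit of $\sigma$ is $\lfloor\theta\rfloor+1$, and the following ones are the digits of $\theta$. We now choose $(k,l,\theta)$ for each odd $d\geq11$.

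\subsection{The case $d\geq 15$}
We take $(k,l)=(d-5,4)$, and $\theta$ given by the following proposition, which is proved in Section \ref{sec:words}.

\begin{prop}\label{prop:exist}
Let $k\geq 10$ be even and $l=4$. There is an irrational number $\theta$ satisfying \eqref{eq:window} such that all the digits of $\theta$ and $\gamma$ are at most $4$.
\end{prop}

\subsection{The cases $d=11$ and $d=13$}\label{sec:small}
We take $(k,l)=(d-3,2)$, and $\theta$ as in the following table.
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{|c|c|c|l|l|}
\hline
d&k&H&\theta&\gamma\\
\hline
11&8&40&\frac{55+\sqrt{145}}{12}=[5;\overline{1,1,2,2,1}]=5.5867\ldots&\frac{55-\sqrt{145}}{12}=[3;1,1,\overline{2,1,1,1,2}]=3.5798\ldots\\
13&10&60&9-\sqrt6=[6;1,1,\overline{4,2}]=6.5505\ldots&\frac{18+2\sqrt6}{5}=[4;\overline{1,1,2,1}]=4.5797\ldots\\
\hline
\end{array}
$$
In both cases, $\theta\gamma=H/2$ and \eqref{eq:window} holds.

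\begin{ex}
For $d=13$, the sequence begins with
$$0,1,2,3,4,5,6,0',7,8,9,0,11,2,1,1',4,3,6,5,8,7,0',0,9,2,\ldots$$
The first two occurrences of $0$ form a repetition with exponent $12/11$.
\end{ex}

\section{Combinatorics of admissible words}\label{sec:words}

\subsection{Definition of admissible words}
A word of digits is \textit{admissible} if its letters belong to $\{1,2,3,4\}$. Let $\A$ be the set of the positive irrational numbers whose word of digits is admissible. The least and greatest elements of $\A\cap[0,1]$ are
$$f_-=[0;\overline{4,1}]=\frac{\sqrt2-1}{2}\qquad\text{and}\qquad f_+=[0;\overline{1,4}]=2\sqrt2-2\,,$$
and we set $g=1-(f_+-f_-)=0.378\ldots$ For $c_0\geq 0$ and an admissible word $c_1\cdots c_s$, possibly empty, the \textit{cylinder} $\A(c_0;c_1,\ldots,c_s)$ is the set of the elements of $\A$ whose continued fraction begins in this way. It is the union of four \textit{children}, indexed by the next digit.

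\subsection{Intersection of thick sets}
The \textit{hull} of a compact set $K\subset\R$ is $[\min K,\max K]$, and a \textit{hole} of $K$ is a bounded component of $\R\setminus K$.

\begin{deff}
The set $K$ is \textit{thick} if each hole $U$ is adjacent, on each side, to a closed interval which has its endpoints in $K$, is longer than $U$, and contains only holes shorter than $U$.
\end{deff}

The next two lemmas are versions of Newhouse's gap lemma \cite{Ne} and of Hall's estimate \cite{Ha}.

\begin{lem}\label{lem:newhouse}
If each of two thick sets meets the hull of the other, then they intersect.
\end{lem}

\begin{lem}\label{lem:thick}
The following holds.
\begin{enumerate}
\item For every integer $N\geq1$, the set $\A\cap[0,N]$ is thick, and its holes have length at most $g$.
\item Let $\Theta$ be a cylinder with $c_0\geq1$, or the union of two consecutive children of such a cylinder. For every $M>0$, the set $M/\Theta=\{M/\theta:\theta\in\Theta\}$ is thick.
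\end{enumerate}
\end{lem}

\subsection{Proof of Proposition \ref{prop:exist}}
Set $M=H/4=k(k+2)/8$, so that $\gamma=M/\theta$. It suffices to find a set $\Theta$ as in Lemma \ref{lem:thick}, whose hull $J$ satisfies
\begin{equation}\label{eq:goal}
J\subset\left(\frac{k+3}{4},\frac k3\right)\qquad\text{and}\qquad (M/J)\cap\A\neq\emptyset\,.
\end{equation}
Indeed, Lemma \ref{lem:newhouse} then applies to $M/\Theta$ and $\A\cap[0,N]$ for large $N$, and it gives $\theta\in\Theta$ with $M/\theta\in\A$.

\subsubsection{The cases $k=18$ and $k\geq22$}
Set $c=\lfloor k/4\rfloor+1$ and $\Theta=\A(c;1)\cup\A(c;2)$. Then,
$$J=\left[c+\tfrac{\sqrt2}{4},\ c+f_+\right],\qquad |J|=0.474\ldots>g\,.$$
Since $k$ is even, $c\geq (k+2)/4$. Also, $c+1\leq k/3$. This is checked directly for $k\in\{18,22\}$, and follows from $k/4+2\leq k/3$ for $k\geq24$. The inclusion in \eqref{eq:goal} follows. The interval $M/J$ lies in $[1,\infty)$, and its length is at least $M|J|/(k/3)^2>|J|>g$. By Lemma \ref{lem:thick}, it meets $\A$.

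\subsubsection{The remaining cases}
For $k\in\{10,12,14,16,20\}$, the following table gives $\Theta$ and a point $\gamma_0\in\A$ with $M/\gamma_0\in J$. The decimals are rounded.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|l|c|l|c|}
\hline
k&M&(\frac{k+3}{4},\frac k3)&\Theta&J&\gamma_0&M/\gamma_0\\
\hline
10&15&(3.25,\,3.333)&\A(3;3)&[3.2612,\,3.3118]&4+1/\sqrt3=[4;1,\overline{1,2}]&3.2770\\
12&21&(3.75,\,4)&\A(3;1,3)&[3.7623,\,3.7929]&5+1/\sqrt3=[5;1,\overline{1,2}]&3.7652\\
14&28&(4.25,\,4.667)&\A(4;2)&[4.3536,\,4.4531]&5+\sqrt2=[6;\overline{2}]&4.3653\\
16&36&(4.75,\,5.333)&\A(5;3)&[5.2612,\,5.3118]&4+2\sqrt2=[6;\overline{1,4}]&5.2721\\
20&55&(5.75,\,6.667)&\A(6;2)&[6.3536,\,6.4531]&8+1/\sqrt3=[8;1,\overline{1,2}]&6.4122\\
\hline
\end{array}
$$
Hence, \eqref{eq:goal} holds in every case. \qed

\section{Critical exponent of $\vkl$}\label{sec:exp}

Consider a repetition in $\vkl$ with period $n$, vector $(P,Q)$ and an overlap of length $r$. Denote by $w\in\{\ta,\tb\}^r$ its overlap in $u$. By Theorem \ref{theo:dops}, to prove Theorem \ref{theo:main}, it suffices to show that
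\begin{equation}\label{eq:target}
n\geq (d-2)\,r
\end{equation}
for the parameters of Section \ref{sec:constr}. As $\eps=\sigma(P-Q\theta)$, fact $(2)$ of Lemma \ref{lem:rep} becomes
\begin{equation}\label{eq:strip}
|P-Q\theta|<1\ \text{ if $w$ contains }\tb\,,\qquad |P-Q\theta|<\theta+1-i\ \text{ if $w$ contains }\ta^i\,.
\end{equation}
The main estimates are the following.

\begin{prop}\label{prop:key}
Let $\theta>2$ be an irrational number satisfying \eqref{eq:window}.
\begin{enumerate}
\item If $w$ contains at most one letter $\ta$, then \eqref{eq:target} holds.
\item If $w$ contains at least two letters $\ta$, then $P$ is a positive multiple of $H$, and $Q>P/\theta-1$.
\item Suppose that the digits of $\theta$ are at most $B\in\{2,4\}$, and that $S_s(\gamma)\leq S$ for all $s\geq0$. If $w$ contains $\tb$ and at least two letters $\ta$, and $r>\lfloor\theta\rfloor$, then
$$\frac nr>\frac{l\,(H-1)}{C_B\,S}\,.$$
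\end{enumerate}
\end{prop}

By \eqref{eq:strip}, the word $\ta^i$ can only occur in $w$ for $i\leq\lfloor\theta\rfloor+1$. Therefore, in view of fact $(1)$, we may assume that $w$ contains at least two letters $\ta$, and that one of the following occurs:
\begin{enumerate}
\item[(a)] $r\leq\lfloor\theta\rfloor$,
\item[(b)] $w=\ta^{\lfloor\theta\rfloor+1}$,
\item[(c)] $r>\lfloor\theta\rfloor$ and $w$ contains $\tb$.
\end{enumerate}

\subsection{The case $d\geq15$}
Here, $k\geq10$ and $d-2=k+3$. In the cases (a) and (b), we have $r<\theta+1<(k+3)/3$. By fact $(2)$, and since $k^2-6k-18\geq0$,
$$n\geq H=\frac{k(k+2)}{2}\geq\frac{(k+3)^2}{3}>(d-2)\,r\,.$$
In the case (c), Proposition \ref{prop:exist} and \eqref{eq:S} allow us to apply fact $(3)$ with $B=4$ and $S=6$. Since $k^2-6k-26\geq0$,
$$\frac nr>\frac{H-1}{4}\geq k+3=d-2\,.$$

\subsection{The cases $d=11$ and $d=13$}
We use the table of Section \ref{sec:small}, and give first the value for $d=11$, then the value for $d=13$.
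\begin{enumerate}
\item[(a)] By fact $(2)$, $Q>2\gamma-1$, so that $Q\geq7$, respectively $Q\geq 9$. Hence, $n\geq47\geq 9\cdot5$, respectively $n\geq 69\geq 11\cdot 6$.
\item[(b)] By \eqref{eq:strip}, $|P-Q\theta|<\{\theta\}<0.6$. The multiple of $\theta$ closest to $H$ is $7\theta=39.10\ldots$, respectively $9\theta=58.95\ldots$ Thus $P\neq H$, and $n\geq 2H$. We conclude with $80\geq9\cdot 6$, respectively $120\geq11\cdot7$.
\item[(c)] The digits of $\gamma$ are at most $2$, so that fact $(3)$ applies with $S=15/4$, and with $B=2$, respectively $B=4$. It gives
$$\frac nr>\frac{2\cdot39}{\frac94\cdot\frac{15}{4}}=\frac{416}{45}>9\,,\qquad\text{respectively}\qquad \frac nr>\frac{2\cdot 59}{\frac83\cdot\frac{15}4}=\frac{59}{5}>11\,.$$
\end{enumerate}
This proves \eqref{eq:target} for all odd $d\geq11$, and Theorem \ref{theo:main} follows. \qed

\section{The asymptotic threshold}\label{sec:asym}

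We now use the same two numeration systems to produce long repetitions. Fact $(2)$ of the next proposition is the computation behind Theorem \ref{theo:dp}.

\begin{prop}\label{prop:lower}
Let $v$ be a colouring of a Sturmian sequence of slope $\sigma$ by constant gap sequences with periods $H$ and $H'$, and set $\gamma=H\sigma/(H'\rho)$.
\begin{enumerate}
\item We have $HH'(E^*(v)-1)\geq\sqrt5$. If $\gamma$ or $\sigma$ is not noble, then $HH'(E^*(v)-1)\geq 2\sqrt5/\phi$.
\item If $\sigma$ is noble, $H=H'$ and $\phi^j\leq H<\phi^{j+1}$, then $E^*(v)=1+\phi^{2-j}/H$.
\end{enumerate}
\end{prop}

\subsection{Rigidity of the nearly optimal sequences}
Let $v$ be a balanced sequence over $d$ letters such that
\begin{equation}\label{eq:small}
2^{d-2}(E^*(v)-1)<\frac{2\sqrt5}{\phi}=2.763\ldots
\end{equation}
We show that $d$ is even, and that $E^*(v)$ is at least the right-hand side of \eqref{eq:dp}.

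The closure of the shift orbit of $v$ contains a uniformly recurrent sequence. Its factors are factors of $v$, so that it is balanced, and its asymptotic critical exponent is at most $E^*(v)$. In particular, it is not eventually periodic. We replace $v$ by this sequence, which has at most $d$ letters. By Theorem \ref{theo:hubert}, it is a colouring by constant gap sequences with $e$ and $e'$ letters, where $e+e'\leq d$. We use the notations of Proposition \ref{prop:lower}.

Write $H=\prod_p p^{\nu_p}$. By Theorem \ref{theo:simpson},
$$H\leq 2^{e-1}\prod_p\left(\frac{p}{2^{p-1}}\right)^{\nu_p}.$$
As $p/2^{p-1}\leq 3/4$ for every odd prime $p$, either $H=2^{e-1}$ or $H\leq\frac34\,2^{e-1}$. The same holds for $H'$ and $e'$. If $HH'\leq\frac34\,2^{d-2}$, then Proposition \ref{prop:lower} gives $2^{d-2}(E^*(v)-1)\geq\frac43\sqrt5=2.98\ldots$, which contradicts \eqref{eq:small}. Hence, $H$ and $H'$ are powers of $2$ with $HH'=2^{d-2}$. By \eqref{eq:small} and Proposition \ref{prop:lower} again, $\gamma$ and $\sigma$ are both noble.

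The noble numbers form the orbit of $\phi$ under $GL_2(\Z)$. Thus, $\sigma/\rho$ is also noble. Moreover, each noble number is a root of an integer polynomial $Ax^2+Bx+C$ with $B^2-4AC=5$. Reducing modulo $8$ shows that $A$ and $C$ are odd, so that its norm $C/A$ has $2$-adic valuation $0$. The norms of $\gamma$ and $\sigma/\rho$ differ by the factor $(H/H')^2$, which is a power of $4$. Therefore, $H=H'$, the integer $d$ is even, and $H=2^{d/2-1}$. Fact $(2)$ of Proposition \ref{prop:lower} gives the claim.

\subsection{Proof of Theorem \ref{theo:asym}}
For even $d$, set $H=2^{d/2-1}$, define $j$ by $\phi^j\leq H<\phi^{j+1}$, and set $\Lambda_d=H\phi^{2-j}\geq\phi^2$. For odd $d$, set $\Lambda_d=\infty$. We have just proved that
\begin{equation}\label{eq:min}
2^{d-2}\left(\RTB^*(d)-1\right)\geq\min\left\{\Lambda_d,\ \frac{2\sqrt5}{\phi}\right\}.
\end{equation}
Since $2\sqrt5/\phi>\phi^2=2.618\ldots$, assertion $(1)$ follows.

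For even $d$, the sequence $(\gcd(i,H))_{i\geq0}$ is a constant gap sequence with $d/2$ letters and period $H$. Colour a Sturmian sequence of noble slope by two disjoint copies of it. By Proposition \ref{prop:lower}, $2^{d-2}(\RTB^*(d)-1)\leq\Lambda_d$, which is \eqref{eq:dp}. The hypothesis of assertion $(2)$ means that $\Lambda_d\leq2\sqrt5/\phi$, and \eqref{eq:min} then gives equality.

Finally, $\log_\phi(\Lambda_d/\phi^2)$ is the fractional part of $(d/2-1)\log_\phi2$. The number $\log_\phi 2$ is irrational, as no positive power of $\phi$ is an integer. These fractional parts are thus equidistributed in $[0,1]$. This gives the stated density, and shows that $\liminf\Lambda_d=\phi^2$. \qed

\appendix

\section{Proof of technical lemmas}

\subsection{Proof of Lemma \ref{lem:gaps}}
\begin{enumerate}
\item Since $m>c_1$, it belongs to a range of Proposition \ref{prop:classical} $(3)$ with $s\geq1$. Set $x=\delta_{s-1}/\delta_s$, $z=q_{s-1}/q_s$ and $S=x+z=S_s(\xi)$. By the inequality of arithmetic and geometric means,
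$$mG(m)<\frac{(z+h+1)(x-h+1)}{S}\leq\frac{(S+2)^2}{4S}\,.$$
The right-hand side is a convex function of $S$, and $1<S<B+2$. Its values at $1$, $4$ and $6$ are $9/4$, $9/4$ and $8/3$.
\item As $m$ arcs cover the circle, $mG(m)\geq1$. Taking $m=R(\eps)$ gives the first bound. By Proposition \ref{prop:classical} $(3)$ with $h=1$, the inequality $\eps<\delta_{s-1}$ implies $R(\eps)\geq q_{s-1}+2q_s$. If $c_{s+1}\geq 2$, then $\delta_{s-1}\geq2\delta_s$, and by \eqref{eq:det},
$$\phi\,\eps R(\eps)\geq \delta_{s-1}(q_{s-1}+2q_s)\geq 2(q_{s-1}\delta_s+q_s\delta_{s-1})=2\,.$$
\item For large $s$, we have $\delta_{s-1}=\phi\,\delta_s$, and $G(m)=\delta_s$ for $q_{s+2}\leq m<q_{s+3}$. The claim follows from $\delta_{s-j}\leq H\delta_s<\delta_{s-j-1}$.
\end{enumerate}

\subsection{Proof of Lemma \ref{lem:rep}}
The triple $(t,n,r)$ is a repetition with vector $(P,Q)$ if and only if $\beta(t+n+i)-\beta(t+i)=Q$ for $0\leq i\leq r$. Since $n\sigma=Q+\eps$, this is equivalent to
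\begin{equation}\label{eq:frac}
0\leq\{(t+i)\sigma\}+\eps<1\qquad\text{for}\quad 0\leq i\leq r\,.
\end{equation}
\begin{enumerate}
\item If $|\eps|\geq1$, both conditions fail. Otherwise, \eqref{eq:frac} says that the $r+1$ points $(t+i)\sigma$ avoid a fixed half-open arc of length $|\eps|$. This arc then lies in one of the open arcs cut out by these points, so that $|\eps|<G(r+1)$. Conversely, suppose that $|\eps|<G(r+1)$. The set of the $x$ such that $x,x+\sigma,\ldots,x+r\sigma$ avoid the closure of the fixed arc is open and not empty. By density, it contains some $t\sigma$.
\item By \eqref{eq:frac}, $\eps=\{(t+n+i)\sigma\}-\{(t+i)\sigma\}$ for $0\leq i\leq r$. The letter $\tb$ occurs at the position $t'$ exactly when $\{t'\sigma\}\in[1-\sigma,1)$. The word $\ta^i$ starts at $t'$ exactly when $\{t'\sigma\}\in[0,1-i\sigma)$. In each case, $\eps$ is a difference of two points of the corresponding interval.
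\end{enumerate}

\subsection{Proof of Lemma \ref{lem:newhouse}}
Suppose that the two sets $K$ and $K'$ are disjoint. Call $(U,V)$ a \textit{linked pair} if $U=(u_1,u_2)$ is a hole of one of the sets, $V=(v_1,v_2)$ is a hole of the other, and $u_1<v_1<u_2<v_2$.

We first find a linked pair. We may assume that $\min K<\min K'$. Some $x\in K$ satisfies $\min K'<x<\max K'$. Thus, $\min K'$ lies in a hole $U$ of $K$ with $u_2\leq x$. The point $u_2$ lies in a hole $V$ of $K'$, and $(U,V)$ is linked.

Each hole in a linked pair is at least as long as the distance between $K$ and $K'$, which is positive. Hence, there are finitely many linked pairs, and we choose one that minimizes $|U|+|V|$. Up to a reflection, $|U|\leq|V|$. The interval adjacent to $V$ on the left, given by thickness, then contains $u_1$. Therefore, $u_1$ lies in a hole $V'$ inside this interval, and $|V'|<|V|$. The right endpoint of $V'$ belongs to $(u_1,v_1]$, so that $(V',U)$ is linked. This contradicts the minimality.

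\subsection{Proof of Lemma \ref{lem:thick}}
In this proof, $p_s/q_s$ are the convergents of $[c_0;c_1,\ldots,c_s]$. The hulls of the children of $\A(c_0;c_1,\ldots,c_s)$ are the images of the intervals $[c+f_-,c+f_+]$, for $1\leq c\leq 4$, by
$$\psi(x)=\frac{p_sx+p_{s-1}}{q_sx+q_{s-1}}\,.$$
Let $F=\psi$ for assertion $(1)$, and $F=M/\psi$ for assertion $(2)$. In both cases, there are constants $\kappa>0$ and $z\geq0$ such that
$$|F(x)-F(x')|=\frac{\kappa\,|x-x'|}{(x+z)(x'+z)}\,.$$
Set $I_c=F([c+f_-,c+f_+])$, let $U$ be the hole between $I_c$ and $I_{c+1}$, and set $\lambda=(1-g)/g=3/(2\sqrt2-1)$. Then,
$$\frac{|I_c|}{|U|}=\lambda\,\frac{c+1+f_-+z}{c+f_-+z}\in(\lambda,3]\,,\qquad \frac{|I_{c+1}|}{|U|}=\lambda\,\frac{c+f_++z}{c+1+f_++z}\in\left[\frac{3}{2\sqrt2},\lambda\right),$$
where the extreme values come from $c=1$ and $z=0$. The only other holes of $\A\cap[0,N]$ are those around the integers. They have length $g$, and the adjacent hulls have length $\lambda g$.

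Thus, in all the sets considered, each hole $U$ is adjacent on each side to a hull $I$ with $|U|<|I|\leq3|U|$. A hole inside $I$ is itself adjacent to two longer intervals contained in $I$, so that its length is less than $|I|/3\leq|U|$. This proves thickness. It also shows that the holes inside $[c_0+f_-,c_0+f_+]$ are shorter than $(1-g)/3<g$.

\section{Proof of Propositions}

\subsection{Proof of Proposition \ref{prop:key}}
We use Remark \ref{rem:cong}, \eqref{eq:window} and \eqref{eq:strip}. If $w$ contains $\ta$, then $P$ is a positive multiple of $k$ or of $k+2$, and $Q>P/\theta-1$. As $k/\theta>l-1$, for every integer $h\geq1$,
\begin{equation}\label{eq:a}
P\geq hk\ \Longrightarrow\ Q\geq h(l-1)\ \text{ and }\ n\geq h(k+l-1)=h(d-2)\,.
\end{equation}
If $w$ contains $\tb$, then $Q$ is a positive multiple of $l$, and
\begin{equation}\label{eq:b}
P>Q\theta-1\geq l\theta-1>k+2\,.
\end{equation}
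\begin{enumerate}
\item Since $\sigma<1/3$, two letters $\tb$ of $u$ are separated by at least two letters $\ta$. Hence, $w\in\{\ta,\tb,\ta\tb,\tb\ta\}$. For $w=\ta$, apply \eqref{eq:a} with $h=1$. For $w=\tb$, \eqref{eq:b} gives $n>k+2+l>d-2$. In the last two cases, $P$ is a multiple of $k$ or of $k+2$ which exceeds $k+2$. Thus $P\geq2k$, and we apply \eqref{eq:a} with $h=2$.
\item Two successive letters $\ta$ receive colours with gaps $k$ and $k+2$, in some order. The least common multiple of these gaps is $H$.
\item Write $(P,Q)=(iH,jl)$ with $i\geq1$. By \eqref{eq:eps}, $\eps=l\rho\,(i\gamma-j)$ and $n\rho=P-\eps\geq i(H-1)$. By Proposition \ref{prop:classical} $(1)$ applied to $\gamma$,
$$n\,|\eps|\geq l\,(H-1)\,i\,|i\gamma-j|\geq\frac{l\,(H-1)}{S}\,.$$
On the other hand, $r+1$ exceeds the first digit $\lfloor\theta\rfloor+1$ of $\sigma$, and the other digits of $\sigma$ are at most $B$. By Lemma \ref{lem:rep} $(1)$ and Lemma \ref{lem:gaps} $(1)$,
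$$r\,|\eps|<(r+1)\,G(r+1)<C_B\,.$$
The result is the quotient of these two inequalities.
\end{enumerate}

\subsection{Proof of Proposition \ref{prop:lower}}
The underlying Sturmian sequence has the same factors as $u$. By Remark \ref{rem:cong} and Lemma \ref{lem:rep}, for every nonzero pair $(P,Q)$ of non-negative multiples of $H$ and $H'$ respectively,
\begin{equation}\label{eq:en}
e_n-1\geq\frac{R(|\eps|)-2}{n}\,.
\end{equation}
\begin{enumerate}
\item Let $j_h/i_h$ be the convergents of $\gamma$, and take $(P,Q)=(i_hH,j_hH')$. Denote by $n_h$ and $\eps_h$ the corresponding values of $n$ and $|\eps|$. By \eqref{eq:eps}, $\eps_h=H'\rho\,|i_h\gamma-j_h|$ decreases to $0$, and $n_h\rho\sim i_hH$. Thus, $n_h\eps_h\sim HH'/S_h(\gamma)$, and \eqref{eq:en} gives
$$HH'(E^*(v)-1)\geq\limsup_{h\to\infty}\ S_h(\gamma)\cdot\eps_hR(\eps_h)\,.$$
By Lemma \ref{lem:gaps} $(2)$ and Proposition \ref{prop:classical} $(2)$, the right-hand side is at least $\sqrt5$. If $\gamma$ is not noble, it is at least $\sqrt8>2\sqrt5/\phi$.

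Suppose now that $\gamma$ is noble and that $\sigma$ is not. Then $\eps_{h-1}=\phi\,\eps_h$ for large $h$, and the digits of $\sigma$ satisfy $c_{s+1}\geq2$ for infinitely many $s$. For each such large $s$, choose $h$ with $\eps_h<\delta_{s-1}\leq\eps_{h-1}$. By Lemma \ref{lem:gaps} $(2)$, $\eps_hR(\eps_h)\geq2/\phi$. As $h$ tends to infinity with $s$, and $S_h(\gamma)$ tends to $\sqrt5$, we obtain the bound $2\sqrt5/\phi$.
\item The pair $(P,Q)=(H(q_s-p_s),Hp_s)$ has $n=Hq_s$ and $|\eps|=H\delta_s$. By \eqref{eq:en} and Lemma \ref{lem:gaps} $(3)$,
$$E^*(v)-1\geq\lim_{s\to\infty}\frac{q_{s-j+2}}{Hq_s}=\frac{\phi^{2-j}}{H}\,.$$
Conversely, the repetitions with an overlap of bounded length do not contribute to $E^*(v)-1$. A long enough overlap contains every letter of $v$, so that $H$ divides $P$ and $Q$. Write $n=Hm$ with $q_s\leq m<q_{s+1}$. By Proposition \ref{prop:classical} $(1)$, $|\eps|=H\,|m\sigma-Q/H|\geq H\delta_s$. For large $n$, Lemma \ref{lem:rep} $(1)$ and Lemma \ref{lem:gaps} $(3)$ then give $r/n\leq q_{s-j+2}/(Hq_s)$, which proves the reverse inequality.
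\end{enumerate}

\end{document}
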